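\documentclass[floats,nobibnotes,nofootinbib,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Optimal sub-Planck structures and the energy saved by entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least mean photon number with which a state of $M$ modes can be
orthogonal to all of its copies displaced by a distance $r$, whatever the
direction. For two modes and small $r$, the same number is optimal when the
distance to orthogonality may vary with the direction up to $r$, and the best
separable states then need $1.576$ times as many photons. For many modes and a
common distance, the ratio tends to $23.1$. We also construct two-mode states
whose Wigner function has a sub-Planck peak surrounded by an exactly empty
shell, wider than any separable two-mode state can produce at any energy.
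\end{abstract}

\maketitle

Interference between distant parts of a quantum state creates phase-space
features much smaller than $\hbar$. Zurek showed that their size sets the
displacement needed to make the state orthogonal to itself \cite{Zurek}, which
makes them a resource for detecting weak forces \cite{Toscano}. The relevant
quantity is the overlap $\chi(\alpha)=\langle\psi|D(\alpha)|\psi\rangle$, where
$D(\alpha)=\exp\sum_\mu(\alpha_\mu a_\mu^\dagger-\alpha_\mu^*a_\mu)$.
Bhatt, Panigrahi and Vyas \cite{BPV} found that entanglement can induce such
features. They used the two-mode state
$A|{\pm\beta}\rangle|{\pm i\beta}\rangle+B|{\pm i\beta}\rangle|{\pm\beta}\rangle$,
built from even cat states, and argued from one direction of displacement that
it saves energy. That saving does not extend to all directions. For large real
$\beta$ and bounded $\alpha$, up to exponentially small terms,
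\be
\chi=e^{-|\alpha|^2/2}\left[|A|^2\cos(2\beta\,{\rm Im}\,\alpha_1)
\cos(2\beta\,{\rm Re}\,\alpha_2)+|B|^2\cos(2\beta\,{\rm Re}\,\alpha_1)
\cos(2\beta\,{\rm Im}\,\alpha_2)\right].
\ee
The bracket never falls below $|B|^2$ along the direction $(i,1)$, or below
$|A|^2$ along $(1,i)$.

Sensitivity in all directions has since been studied mainly for one mode.
Superposed compass states and circular cat states approach an isotropic overlap
of Bessel form \cite{Shukla,Hailin,Singh}. Fock states maximize the
direction-averaged Fisher information \cite{Wolf}, and detect displacements
without error at the zeros of Laguerre polynomials \cite{Gorshenin}.
Zero-free regions of $\chi$ were bounded through moments in Ref.~\cite{Jaming}.
Twin beams have an isotropic overlap with no zeros \cite{DAriano}, and grid
states have been used for both estimation and detection \cite{DTW,Koudia}.
For many modes, entanglement is known to help in estimating a displacement
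common to all of them \cite{Zhuang,Grochowski}. For exact orthogonality in an
arbitrary direction, the best probes we know of in this literature are
products of Fock or circular cat states.

In this work we go beyond those probes and find the optimum. A state
\emph{detects} $\alpha\in\mathbb{C}^M$ if its support is orthogonal to that of
its displaced copy. For a pure state this means $\chi(\alpha)=0$, and
projecting onto the state is an error-free test for all such $\alpha$ at once.
We consider three conditions of increasing strength:
\begin{itemize}
\item[] \emph{Ray}: in every direction, some $\alpha$ with $|\alpha|\le r$ is
detected. This is the usual first-zero criterion.
\item[] \emph{Sphere}: every $\alpha$ with $|\alpha|=r$ is detected.
\item[] \emph{Shell}: every $\alpha$ with $r\le|\alpha|\le R$ is detected.
\end{itemize}
Let $N$ be the total mean photon number of the $M$ modes. Unless stated
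otherwise, each mode may have an undisplaced idler whose photons are not
counted. A state is separable if it is a mixture of products over the $M$
sites, a site being a mode with its idler. If a mixed state detects $\alpha$,
so does every vector in its support. Lower bounds on $N$ therefore need only be
proved for pure states, or for pure products in the separable case.

Write $j_\nu$ for the first positive zero of the Bessel function $J_\nu$, and
put $\ell_n=L_n^{(M-1)}(r^2)/L_n^{(M-1)}(0)$, with $L_n^{(M-1)}$ a Laguerre
polynomial. Error terms refer to $r\to0$ at fixed $M$. We prove the following.

(i) Let $0<r^2\le M$, and let $m+1$ be the first index with $\ell_{m+1}\le0$.
The least $N$ under the sphere condition is
\be\label{Nstar}
N_*=m+\frac{\ell_m}{\ell_m-\ell_{m+1}}=\frac{j_{M-1}^2}{4r^2}+O(1).
\ee
Without idlers, $N_*+O(1)$ photons suffice.

(ii) For $M\le2$ and all sufficiently small $r$, the least $N$ under the ray
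condition is also $N_*$. For every $M$, the least $N$ for separable states under
the ray condition is $M^2j_0^2/(4r^2)+O(1)$. For two modes the limiting ratio is
$4j_0^2/j_1^2\approx1.576$.

(iii) Under the sphere condition, separable states obey
$N+M\ge(1-\epsilon_M)M^2j_0^2/r^2$ for every $r$, where $\epsilon_M\to0$ as
$M\to\infty$. They can reach $N\le M^2j_0^2/r^2$ for small $r$. Since
$j_{M-1}/M\to1$, the ratio to $N_*$ tends to $4j_0^2\approx23.1$ when $r\to0$
and then $M\to\infty$.

(iv) Let $\lambda_M$ be the lattice distance defined below, for which
$\lambda_1=1.904\ldots$, $\lambda_2>2.107$ and
$\lambda_M\ge\max(\lambda_1,\sqrt{M/e})$. For fixed $R<\lambda_M$, the least
$N$ under the shell condition is $(1+o(1))j_{M-1}^2/r^2$, and no idlers are
needed. For separable states it is $(1+o(1))M^2j_0^2/r^2$ if $R<\lambda_1$.
If $r\le0.9$ and $R\ge1.92$, no separable state without idlers meets the
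condition at any energy.

The optimal states in (i) are built from
\be
|\Phi_n\rangle=\binom{n+M-1}{n}^{-1/2}\sum_{n_1+\dots+n_M=n}
|n_1,\dots,n_M\rangle\,|n_1,\dots,n_M\rangle_{\rm idler}.
\ee
For one mode,
$\langle n|D(\alpha)|n\rangle=e^{-|\alpha|^2/2}L_n(|\alpha|^2)$. The Laguerre
addition formula then shows that $\Phi_n$ has $\chi=e^{-r^2/2}\ell_n$ on the
whole sphere $|\alpha|=r$. This is the normalized trace of $D(\alpha)$ over the
$n$-photon subspace.

The average of $D(\alpha)$ over the sphere commutes with all passive linear
transformations. These act irreducibly and inequivalently on the $n$-photon
subspaces, so the average is a scalar on each of them. Hence a state with
photon-number distribution $p_n$ has the spherical average
\be\label{avg}
\overline{\chi}=e^{-r^2/2}\sum_np_n\ell_n .
\ee
We minimize this by a supporting line, in the spirit of the bounds of
Refs.~\cite{ML,Nair}. The difficulty is that $\ell_n$ oscillates in $n$.

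Put $\Delta_n=\ell_n-\ell_{n+1}$. The Laguerre recurrence becomes
\be\label{rec}
\Delta_n=\sigma_n\Delta_{n-1}+\tau_n\ell_n,\qquad
\sigma_n=\frac{n}{n+M},\qquad \tau_n=\frac{r^2}{n+M},
\ee
with $\ell_0=1$ and $\Delta_0=r^2/M$. Thus $\Delta_n$ is a convex combination of
$\Delta_{n-1}$ and $r^2\ell_n/M$. By induction,
$0<r^2\ell_n/M\le\Delta_n\le\Delta_{n-1}$ as long as $\ell_0,\dots,\ell_n$ are
positive. They cannot stay positive forever: $\ell_n$ would then decay
geometrically, whereas Eq.~(\ref{rec}) would give
$\ell_n>\Delta_n\ge\Delta_0/\binom{n+M}{M}$. So $m$ is finite and
$\Delta_0\ge\dots\ge\Delta_m>0$.

To control $n>m$, define $G_n=(1-\tau_n)\Delta_{n-1}^2+\tau_n\ell_n^2$.
Equation~(\ref{rec}) and $\ell_{n+1}=\ell_n-\Delta_n$ give
\be
\Delta_n^2+\frac{\tau_n}{1-\tau_n}\,\ell_{n+1}^2
=\frac{\sigma_n^2}{1-\tau_n}\,\Delta_{n-1}^2+\tau_n\ell_n^2\le G_n,
\ee
where we used $\sigma_n\le1-\tau_n$, which holds because $r^2\le M$. The left
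side is at least $\Delta_n^2$ and at least $G_{n+1}$. Also
$|\ell_{m+1}|\le\Delta_m$, so $G_{m+1}\le\Delta_m^2$. It follows that
$|\Delta_n|\le\Delta_m$ for all $n>m$. Summing the differences, we obtain
\be\label{line}
\ell_n\ge\ell_q-(n-q)\Delta_q\qquad\text{for all }n\ge0,\quad 0\le q\le m .
\ee
By Eq.~(\ref{avg}), every pure state satisfies
\be\label{trade}
\max_{|\alpha|=r}|\chi(\alpha)|\ \ge\ \overline{\chi}\ \ge\
e^{-r^2/2}\left[\ell_q-(N-q)\Delta_q\right].
\ee
Taking $q=m$ shows that $\overline\chi\le0$ requires $N\ge N_*$. Conversely,
let $N=q+p\le N_*$ with $q\le m$ and $0\le p\le1$. The state
$\sqrt{1-p}\,|\Phi_q\rangle+\sqrt p\,|\Phi_{q+1}\rangle$ gives equality
throughout Eq.~(\ref{trade}), because the idlers remove the cross terms. This
proves the exact formula in Eq.~(\ref{Nstar}). It also gives the smallest
worst-case overlap at every lower energy.

The small-$r$ lower bounds come from the Husimi function. If $\zeta$ is drawn
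from the Husimi function of the $M$ modes and $K=2i\zeta$ is regarded as a
vector in $\mathbb{R}^{2M}$, then
\be\label{husimi}
\E\,e^{iK\cdot\alpha}=e^{-|\alpha|^2/2}\chi(\alpha),\qquad \E|K|^2=4(N+M).
\ee
Let $\Omega_d(s)=\Gamma(d/2)(2/s)^{d/2-1}J_{d/2-1}(s)$ be the average of
$\cos(su_1)$ over unit vectors $u\in\mathbb{R}^d$, and let $z_d=j_{d/2-1}^2$.
The function $g(t)=\Omega_d(\sqrt t)$ is decreasing and convex on $[0,z_d]$,
since $-g'$ and $g''$ are positive multiples of $\Omega_{d+2}(\sqrt t)$ and
$\Omega_{d+4}(\sqrt t)$. Bessel's equation $4tg''+2dg'+g=0$ gives
$(g^2+4tg'^2)'=4(1-d)g'^2\le0$, so $|g'(t)|\le|g'(z_d)|$ for $t\ge z_d$. Every
tangent to $g$ at a point of $[0,z_d]$ therefore lies below $g$ on
$[0,\infty)$. For a random vector $x\in\mathbb{R}^d$ this yields
\be\label{jensen}
\overline{\E\cos(x\cdot u)}=\E\,g(|x|^2)\ \ge\ g(\E|x|^2)>0
\qquad\text{if }\E|x|^2<z_d,
\ee
where the bar averages over $u$. With $x=rK$ we get
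$N_*+M\ge j_{M-1}^2/(4r^2)$.

We now reach this bound without idlers. Call $\Lambda\subset\mathbb{C}^M$ a
symplectic lattice if it is the image of $\sqrt\pi(\mathbb{Z}+i\mathbb{Z})^M$
under a linear canonical transformation. Let $\lambda$ be the length of its
shortest nonzero vector, and $\lambda_M$ the largest possible $\lambda$. The
hexagonal lattice and its direct sums have $\lambda^2=2\pi/\sqrt3$. The lattice
$D_4$ can be made symplectic with $\lambda^2=\sqrt2\,\pi$, and in general
$\lambda_M^2\ge(2\,M!)^{1/M}>M/e$ \cite{BS}.

Let $|\Lambda\rangle$ be the ideal, parity-even grid state of $\Lambda$. As in
Ref.~\cite{GKP}, we superpose its displaced copies,
\be\label{state}
|\phi\rangle=\int d^{2M}z\;\phi(z)D(z)|\Lambda\rangle .
\ee
We take $\phi$ to be real, radial, Lipschitz, normalized in $L^2$, and zero for
$|z|\ge a$, where $2a<\lambda$. Unitarity of the Zak transform \cite{Zak} is
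the statement that
$\langle\Lambda|D(z)|\Lambda\rangle=\sum_{v\in\Lambda}\pm\delta(z-v)$, with a
plus sign at $v=0$. For $|\alpha|\le\lambda-2a$ only $v=0$ contributes. So
$|\phi\rangle$ is a normalized state, and
\be\label{twist}
\chi(\alpha)=\int d^{2M}z\;\phi(z)\phi(z+\alpha)\,e^{i\omega},\qquad
\omega={\rm Im}\sum_\mu\alpha_\mu z_\mu^* .
\ee
This expression is invariant under $U(M)$. It therefore depends only on
$|\alpha|$, and it is real because $\chi(-\alpha)=\chi(\alpha)^*$. In the same
range, $2(1-\chi)=\int|\phi(z+\alpha)-e^{i\omega}\phi(z)|^2$. Dividing by
$|\alpha|^2$ and letting $\alpha\to0$ along an axis gives the second moment of
the corresponding quadrature. Summing over the $2M$ real axes,
\be\label{energy}
4N+2M=\int d^{2M}z\,\left(|\nabla\phi|^2+|z|^2\phi^2\right).
\ee

Take the square lattice and $a=1/2$. Put $F(z)=\Omega_{2M}(k|z|)$ and
$w(z)=\max(0,1-2|z|)$, and let $\phi=wF/\sqrt I$ with $I=\int w^2F^2$. Also put
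$I'=\int_{|z|\le1}F^2$. By the large-argument form of $J_{M-1}$, both
$k^{2M-1}I$ and $k^{2M-1}I'$ have positive limits as $k\to\infty$. Hence
$I'\le CI$ for all $k\ge1$, with $C$ depending only on $M$.

For $|\alpha|=r\le1/2$ and $\tilde w=w(z+\alpha)$, write
\be
w\tilde w\cos\omega=\tfrac12(w^2+\tilde w^2)-\tfrac12(w-\tilde w)^2
-w\tilde w(1-\cos\omega).
\ee
The last two terms total at most $3r^2$ in modulus, and vanish unless $|z|$ and
$|z+\alpha|$ are both at most $1$. Since $\nabla^2F=-k^2F$, the average of
$F(z\pm\alpha)$ over $|\alpha|=r$ is $\Omega_{2M}(kr)F(z)$. Averaging
Eq.~(\ref{twist}) over the sphere, on which it is constant, and applying the
Cauchy--Schwarz inequality to the last two terms gives
\be
|\chi(\alpha)-\Omega_{2M}(kr)|\le3Cr^2 .
\ee
The zero of $\Omega_{2M}$ at $j_{M-1}$ is simple, and $\chi$ is continuous in
$k$. For small $r$ there is thus a $k$ with $kr=j_{M-1}+O(r^2)$ for which
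$\chi$ vanishes exactly on the sphere. Integration by parts gives
$\int|\nabla(wF)|^2=k^2I+\int|\nabla w|^2F^2$, so Eq.~(\ref{energy}) yields
\be
4N+2M\le k^2+4C+\tfrac14=j_{M-1}^2/r^2+O(1).
\ee
This completes the proof of (i).

The state (\ref{state}) has even parity, so its Wigner function is
$W(\alpha)=(2/\pi)^M\chi(2\alpha)$. The checker-board cross-sections of
Ref.~\cite{BPV} are replaced by a pattern that is spherical near the origin of
the full phase space, with a node at radius $r/2\simeq j_{M-1}/(4\sqrt N)$.

Next we ask whether a non-spherical pattern can do better under the ray
condition. Averaging alone does not decide this, since $\chi$ could vanish
before the radius $r$ and become positive again. We exclude such a rebound
with the inequality
\be\label{trig}
y\sin y+\frac{y^2}{2}\ \ge\ \frac{\pi^2}{4}(1-\cos y),\qquad y\in\mathbb{R}.
\ee
To prove it, put $|y|=2v$. It then reads $v^2+v\sin2v\ge(\pi^2/4)\sin^2v$,
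which is clear for $v=0$ and for $v\ge\pi$. On $(0,\pi)$, the function
$v^2/\sin^2v+2v\cot v$ has derivative $2\cot v\,(1-v^2/\sin^2v)$. Its minimum is
therefore the value $\pi^2/4$ at $v=\pi/2$, as required.

Let $Y$ be a real random variable with $\E Y^2<\pi^2/2$, and let
$h(s)=\E\cos sY$. At any zero $s\in(0,1]$ of $h$, Eq.~(\ref{trig}) gives
\be
-s\,h'(s)\ge\frac{\pi^2}{4}-\frac{s^2}{2}\,\E Y^2>0 .
\ee
All such zeros are downward crossings. If there is one, then $h(1)\le0$.

Now let $x$ be a random vector in $\mathbb{R}^d$, $d\le4$, such that for every
unit vector $u$ the function $\E\cos(s\,x\cdot u)$ has a zero in $(0,1]$. We
claim that
\be\label{ray}
\E|x|^2\ge z_d .
\ee
The proof is by induction on $d$, starting from $z_0=0$. If
$\E(x\cdot u)^2<\pi^2/2$ for all $u$, then $\E\cos(x\cdot u)\le0$ for all $u$,
and Eq.~(\ref{jensen}) gives the claim. Otherwise, choose $u$ with
$\E(x\cdot u)^2\ge\pi^2/2$. The projection of $x$ orthogonal to $u$ satisfies
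the hypothesis in dimension $d-1$, so $\E|x|^2\ge z_{d-1}+\pi^2/2$. This is
strictly larger than $z_d$, because
\be
z_1=\pi^2/4,\qquad z_2\approx5.783,\qquad z_3=\pi^2,\qquad z_4\approx14.682,
\ee
and each step $z_d-z_{d-1}$ is less than $4.82<\pi^2/2$.

Apply this to $x=rK$. For $M\le2$ and every $r$, the ray condition implies
\be\label{rayq}
4(N+M)r^2\ge j_{M-1}^2 .
\ee
Suppose moreover that $N\le N_*$. Then $\E|x|^2\le z_{2M}+O(r^2)$, which rules
out the second case of the induction for small $r$. In the first case
$\overline\chi\le0$, so Eq.~(\ref{trade}) forces $N=N_*$. This proves the first
part of (ii).

We now switch the entanglement off. For a product state,
$\chi=\prod_\mu\chi_\mu(\alpha_\mu)$. Let $E_\mu$ be one plus the mean photon
number of mode $\mu$, so that $\sum_\mu E_\mu=N+M$. Take any
$r_\mu<j_0/(2\sqrt{E_\mu})$. By Eq.~(\ref{rayq}) for one mode, there is a
direction $u_\mu$ in which $\chi_\mu$ has no zero up to the distance $r_\mu$.
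Then $\chi$ has no zero on the segment from $0$ to $(r_1u_1,\dots,r_Mu_M)$. The
ray condition thus requires
\be
r^2\ge\sum_\mu\frac{j_0^2}{4E_\mu}\ge\frac{M^2j_0^2}{4(N+M)} .
\ee
Conversely, take a product of the single-mode states of (i), each vanishing at
the radius $r/\sqrt M$. Along any ray some $|\alpha_\mu|$ reaches this radius by
the time $|\alpha|=r$. This completes the proof of (ii).

The advantage is also visible in the size of the overlap. Choose
$r_\mu\propto E_\mu^{-1/2}$ with $\sum r_\mu^2=r^2$, and apply
Eq.~(\ref{jensen}) to each mode. Every pure product state then has
$\max_{|\alpha|=r}|\chi|\ge J_0(y)^M$, provided $y=2r\sqrt{N+M}/M<j_0$. For two
modes with $N=N_*$, this bound tends to $J_0(j_1/2)^2\approx0.074$ as $r\to0$,
while the entangled overlap is zero.

For (iii) and (iv) we use a theorem of Ehm, Gneiting and Richards \cite{EGR}: a
probability density on $\mathbb{R}^d$ whose characteristic function vanishes
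outside the unit ball has second moment at least $4z_d$. For $T>1$, let
$b_d(T)$ be the infimum of $\E|x|^2$ over distributions whose characteristic
function vanishes for $1\le|\xi|\le T$. This is nondecreasing in $T$, and
\be\label{bohman}
\lim_{T\to\infty}b_d(T)\ge4z_d .
\ee
Indeed, a sequence of such distributions with $T\to\infty$ and bounded second
moments has a weakly convergent subsequence. The limiting characteristic
function vanishes for $|\xi|\ge1$, so the limit has a density and the theorem
applies. The second moment is lower semicontinuous under weak convergence,
which gives Eq.~(\ref{bohman}). By Eq.~(\ref{husimi}), the shell condition
implies
\be\label{shell}
4(N+M)r^2\ge b_{2M}(R/r).
\ee

To prove (iii), define $S_\mu=\{|\alpha_\mu|^2:\chi_\mu(\alpha_\mu)\ne0\}$ for a
product state. The sphere condition says that $r^2\notin S_1+\dots+S_M$. We
showed above that $S_\mu$ contains $[0,j_0^2/(4E_\mu))$. We may assume
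$\sum E_\mu\le M^2j_0^2/r^2$, and that $M$ is large. Let $P$ be the set of the
$\lceil M^{2/3}\rceil$ sites with the smallest $E_\mu$. Then
\be
\sum_{\mu\in P}\frac{j_0^2}{4E_\mu}\ge\frac{j_0^2|P|^2}{4\sum_{\mu\in P}E_\mu}
\ge\frac{|P|r^2}{4M}\ge\eta\equiv\frac{r^2}{4M^{1/3}},
\ee
so $\sum_{\mu\in P}S_\mu$ contains $[0,\eta)$.

For $\mu\notin P$, put $t_\mu=\sup(S_\mu\cap[0,\eta))>0$. We must have
$\sum t_\mu\le r^2$. Otherwise we could choose $s_\mu\in S_\mu\cap[0,\eta)$ with
sum above $r^2$, and one partial sum would lie in $(r^2-\eta,r^2]$. The sites in
$P$ could complete it to $r^2$, contrary to the sphere condition.

Hence at least $M'=M-2M^{2/3}-1$ sites have $t_\mu\le r^2M^{-2/3}$. At each of
them $\chi_\mu$ vanishes for $t_\mu\le|\alpha_\mu|^2\le\eta$, so
Eq.~(\ref{shell}) gives $4E_\mu t_\mu\ge b_2(M^{1/6}/2)$. The Cauchy--Schwarz
inequality now yields
\be
N+M\ge\frac{M'^2}{4r^2}\,b_2(M^{1/6}/2).
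\ee
With Eq.~(\ref{bohman}), this is the lower bound in (iii). The matching states
are given below. Because the bound holds for every $r$, it also gives an
unbounded separation. At $r^2=M$ the state $\Phi_1$ meets the sphere condition
with $N=1$, whereas separable states need $N>4.7M$ for large $M$.

Finally, consider the shell condition. In Eq.~(\ref{state}), let $\phi$ be the
lowest Dirichlet eigenfunction of the ball of radius $a=r/2$.
Equations~(\ref{twist}) and (\ref{energy}) give
\be\label{spike}
\chi(\alpha)=0\quad\text{for }r\le|\alpha|\le\lambda-r,\qquad
N\le\frac{j_{M-1}^2}{r^2}-\frac M2+\frac{r^2}{16}.
\ee
The Wigner function has a central peak of radius $r/2$, and is exactly zero
from there out to $(\lambda-r)/2$. Equations~(\ref{bohman}) and (\ref{shell})
show that the leading term of $N$ is optimal.

For separable states, take a product of single-mode states (\ref{spike}) on the
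hexagonal lattice, with $r/\sqrt M$ in place of $r$. It meets the shell
condition for $R\le\lambda_1-r/\sqrt M$, because some $|\alpha_\mu|$ always lies
in $[r/\sqrt M,R]$. It has $N\le M^2j_0^2/r^2$, which also completes (iii).

For the converse, let $\sqrt M\,r\le R$ and put
$t_\mu=\sup(S_\mu\cap[0,r^2])$. Then $\sum t_\mu\le r^2$, since otherwise
$\chi$ would be nonzero at a point with $r^2<|\alpha|^2\le Mr^2$. Each
$\chi_\mu$ also vanishes for $r\le|\alpha_\mu|\le R$, as one sees by displacing
that mode alone. So $\chi_\mu$ vanishes for $t_\mu\le|\alpha_\mu|^2\le R^2$,
and $4E_\mu t_\mu\ge b_2(R/r)$. This gives $N+M\ge M^2b_2(R/r)/(4r^2)$, which
matches the construction as $r\to0$.

It remains to show that wider shells require entanglement between the modes
when there are no idlers. For a pure state of one mode, $|\chi|^2$ is its own
Fourier transform,
\be
|\chi(\alpha)|^2=\int\frac{d^2\gamma}{\pi}\,|\chi(\gamma)|^2
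e^{\alpha\gamma^*-\alpha^*\gamma}.
\ee
Burchards used this type of identity to bound the distance of bosonic codes
\cite{Burchards}, following the sphere-packing method of Cohn and Elkies
\cite{CE}, and we use it in the same way. With $t=|\alpha|^2$, the function
$e^{-t}L_n(2t)$ has eigenvalue $(-1)^n$ under the transform. So $|\chi|^2$ is
orthogonal to $e^{-t}[L_1(2t)-L_3(2t)]$, that is,
\be
\int d^2\alpha\;|\chi(\alpha)|^2\,e^{-t}\,t\,(2t^2-9t+6)=0 .
\ee
The integrand is positive for small $t>0$. It can be negative only between the
roots $t=(9\pm\sqrt{33})/4$. Hence $\chi$ is nonzero somewhere in
$0.9<|\alpha|<1.92$. Displacing one factor of a product state now completes
the proof of (iv). In particular, for $r\le0.1$ the two-mode state
(\ref{spike}) on $D_4$ detects every displacement with $r\le|\alpha|\le2$ using
fewer than $j_1^2/r^2$ photons. No separable two-mode state can do so.

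A recent preprint closes the small gap between $\lambda_1$ and $1.92$; nothing
above depends on it. In our units, Ref.~\cite{Planar} constructs a radial
Schwartz function with $f(0)=\hat f(0)>0$, $\hat f\ge0$, and $f\le0$ for
$|\alpha|\ge\lambda_1$. For $R>\lambda_1$, put
$f_R(\alpha)=f(\lambda_1\alpha/R)$. Then $\hat f_R-f_R$ is orthogonal to
$|\chi|^2$, positive near the origin, and nonnegative for $|\alpha|\ge R$.
Given that result, the separable threshold as $r\to0$ is exactly $\lambda_1$.

In conclusion, we have found the least energy at which a multimode state
detects, without error, a displacement of given size in any direction. For two
modes this settles the energy saving suggested in Ref.~\cite{BPV}: under the
first-zero criterion in all directions, the best entangled state asymptotically
uses $36.5\%$ fewer photons than the best separable one. The separable cost
approaches $23.1$ times the optimum for many modes under the sphere condition,
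and sufficiently wide shells cannot be produced without entanglement. We have
not determined the ray optimum for $M\ge3$, where $N_*$ is only an upper bound,
or the exact separable constant for the sphere at finite $M\ge2$. All the
results concern lossless systems and do not address state preparation. The
large-$M$ ratios refer to exact orthogonality, and we make no such claim for a
fixed nonzero error.

\end{document}
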